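\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[plain]{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Measure contraction on all analytic Grushin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
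We prove that every Grushin space with polynomial coefficients satisfies the measure contraction property $\MCP(0,N)$, with $N$ depending only on the dimension and the degree. This follows from a sub-Laplacian comparison theorem for real-analytic sub-Riemannian structures that split, in local coordinates, into orthogonal blocks, each degenerating by a scalar factor. The step is arbitrary, abnormal minimizers are allowed, and the distance need not be Lipschitz away from the diagonal. The proof uses no information on the cut locus. It blows up the problem repeatedly along a minimizer, and each blow-up makes one more block controllable to first order. In dimension two analyticity is not needed, and every compact sub-Riemannian surface satisfies $\MCP(0,N)$ for some $N$. We also find the optimal $N$ for the $\alpha$-Grushin spaces of Albert, Borza and Gordina.
\end{abstract}

\maketitle

\tableofcontents

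\section{Introduction}

Grushin spaces are the geometries underlying the degenerate elliptic operators of Baouendi and Grushin \cite{Baouendi,Grushin}. The simplest one is the plane with the frame $\partial_x$, $x\partial_y$. In higher dimension one takes
\begin{equation}\label{e.triangular}
    X_{j,i}=\rho_{j,i}(x_1,\dots,x_{j-1})\,\partial_{x_j},\qquad 1\leq j\leq n,
\end{equation}
where for each $j$ the $\rho_{j,i}$ are finitely many polynomials, not all zero; see for instance \cite{FL,BieskeGong}. We call $\R^n$ with the resulting Carnot--Carath\'eodory distance a \emph{polynomial Grushin space}. Taking the single coefficient $x_1^{\alpha_1}\cdots x_{j-1}^{\alpha_{j-1}}$ in direction $j$ gives the $\alpha$-Grushin spaces $\G^{n+1}_\alpha$. Their geodesics were computed by Albert, Borza and Gordina \cite{ABG}, who name synthetic curvature bounds as a principal application.

The bound in question is the \emph{measure contraction property} of Ohta and Sturm \cite{Ohta,Sturm}. Let $Z_t(x,A)$ be the set of points $\gamma(t)$, where $\gamma\colon[0,1]\to M$ is a constant speed minimizer from $x$ to a point of $A$. The property $\MCP(0,N)$ asks that
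\begin{equation}\label{e.MCP}
    \m\bigl(Z_t(x,A)\bigr)\geq t^N\m(A),\qquad 0<t<1,
\end{equation}
for all points $x$ and Borel sets $A$. The stronger curvature-dimension condition is not available in this setting \cite{MagnaboscoRossi}.

One way to prove \eqref{e.MCP} is to integrate the geodesic equations, find the cut time and estimate a Jacobian. Juillet did so for the Heisenberg group \cite{Juillet}, and Barilari and Rizzi for the Grushin plane \cite{BR}. Recently Albert and Borza \cite{AB} found the optimal $N$ for the $\alpha$-Grushin planes, as conjectured in \cite{Borza}, and for the step-two spaces generated by $\partial_{x_i}$ and $|x|\partial_{y_j}$. This method depends on explicit formulas, which cannot be expected for \eqref{e.triangular}. The geodesics of $\partial_x,\partial_y,xy\,\partial_z$, for example, follow the $x^2y^2$ oscillator, a standard model of chaotic motion.

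A second way is by compactness. Rifford \cite{Rifford} treated Carnot groups without abnormal minimizers. Badreddine and Rifford \cite{BadRif} treated compact analytic structures of step two, and Carnot groups whose distance is locally Lipschitz off the diagonal. Beyond these hypotheses the property can fail. Borza and Rizzi \cite{BorzaRizzi} showed that the Martinet and Engel structures satisfy no measure contraction property, and Rizzi and Zhang \cite{RizziZhang} found a smooth counterexample of step two without abnormal minimizers.

Grushin spaces lie on the difficult side of this line. They have arbitrary step and in general have abnormal minimizers. In $\G^3_{(1,2)}$, a curve from $(1,0,0)$ to $(2,0,z)$ with $\int_0^1|u|^2=1+e\leq2$ satisfies $|x_2|\leq Ce^{1/2}$, and hence $|z|\leq Ce^{3/2}$. So the distance is not Lipschitz at $(2,0,0)$. We show that measure contraction holds nevertheless.

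\begin{theorem}\label{t.poly}
    For all $n$ and $D$ there is $N=N(n,D)$ such that every polynomial Grushin space of dimension $n$ with $\deg\rho_{j,i}\leq D$, equipped with Lebesgue measure, satisfies $\MCP(0,N)$.
\end{theorem}

This is a consequence of a local result, in which the coefficients are analytic and may depend on all the variables.

\begin{definition}\label{d.type}
    A sub-Riemannian manifold is of \emph{Grushin type} if every point has a chart, with coordinates grouped into blocks $x=(x_1,\dots,x_k)$, $x_j\in\R^{n_j}$, in which the Hamiltonian is
    \begin{equation}\label{e.split}
        H(x,p)=\frac12\sum_{j=1}^k|\sigma_j(x)^Tp_j|^2 .
    \end{equation}
    Here the $\sigma_j$ are smooth matrices with $n_j$ rows such that, for some $\kappa>0$,
    \begin{equation}\label{e.conformal}
        |\sigma_j^Tp_j|\geq\kappa\,|\sigma_j|\,|p_j|\qquad\text{for all }p_j\in\R^{n_j}.
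    \end{equation}
    It is \emph{analytic} if the manifold, the charts and the $\sigma_j$ are real-analytic.
\end{definition}

Condition \eqref{e.conformal} is automatic for blocks of dimension one. In general it says that a block degenerates by a scalar factor. The class thus contains the analytic Riemannian manifolds and their iterated warped products with degenerate analytic warping.

\begin{theorem}\label{t.main}
    Let $M$ be a complete analytic sub-Riemannian manifold of Grushin type, with a smooth positive measure $\m$ and sub-Laplacian $\Delta$. For every compact $K\subset M$ there is $C$ such that, for all $x\in M$,
    \begin{equation}\label{e.comparison}
        \Delta\bigl(\tfrac12d(x,\cdot)^2\bigr)(y)\leq C\bigl(1+d(x,y)\bigr)
    \end{equation}
    at every smooth point $y\in K$ of the distance from $x$. For every bounded set $B$ there is $N$ such that \eqref{e.MCP} holds whenever $x\in B$ and $A\subset B$. In particular, if $M$ is compact, then it satisfies $\MCP(0,N)$ for some $N$.
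\end{theorem}

Neither analyticity nor \eqref{e.conformal} can be dropped in dimension three; see Remark~\ref{r.sharp}. In dimension two no hypothesis is needed. This covers the almost-Riemannian surfaces of \cite{ABS}, tangency points included.

\begin{theorem}\label{t.surface}
    Every compact smooth sub-Riemannian manifold of dimension two, with a smooth positive measure, satisfies $\MCP(0,N)$ for some $N$.
\end{theorem}

These exponents come from compactness and are not explicit. For the spaces of \cite{ABG} the optimal one can be deduced from the planar result of \cite{AB}. Put
\begin{equation}\label{e.mu}
    \mu_a:=\max_{s>1}\frac{(2a+1)s}{(s-1)^{2a+1}+1}.
\end{equation}

\begin{theorem}\label{t.exponent}
    Let $\alpha_1,\dots,\alpha_n$ be positive integers. Then $\G^{n+1}_\alpha$, with Lebesgue measure, satisfies $\MCP(0,N)$ if and only if
    \[
        N\geq1+\mu_{\alpha_1}+\mu_{\alpha_1}\mu_{\alpha_2}+\dots+\mu_{\alpha_1}\cdots\mu_{\alpha_n}.
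    \]
\end{theorem}

We now describe the proof of Theorem~\ref{t.main}. If \eqref{e.comparison} fails along a sequence of short minimizers, we rescale them to unit length and pass to a limit. When the limit is a regular point of the endpoint map, the Hessians stay bounded above. This is the mechanism of \cite{CannarsaRifford,Rifford,BadRif}. Here the limit may be abnormal, and the covectors may be unbounded. We show that the limit then spends no energy in the degenerate blocks, and solves a smaller Hamiltonian system. We subtract the solution of that system which best approximates the minimizer, and blow up again by the size of the error. The new problem is time-dependent, but has the same block structure and the same normalized Hessian. Because the approximation was the best one, at least one more block is nondegenerate in the new limit. So the process stops after finitely many steps.

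The use of a best approximation is borrowed from improvement of flatness in regularity theory. Analyticity keeps the rescaled coefficients in a compact family, through a Noetherian argument of the kind used for Bautin ideals \cite{FY}. Cut times play no role, and we do not address the cut time conjecture of \cite{ABG}.

The paper is organized as follows. Section~\ref{s.prelim} recalls the sub-Riemannian background. Section~\ref{s.ham} states the local estimate and introduces a class of control problems that is stable under blow-up. Section~\ref{s.tame} treats analytic families of functions, and Section~\ref{s.limits} treats limits of minimizers. The local estimate is proved in Section~\ref{s.blowup}, and Theorems~\ref{t.poly} and~\ref{t.main} in Section~\ref{s.MCP}. The last two sections prove Theorems~\ref{t.surface} and~\ref{t.exponent}.

\section{Preliminaries on sub-Riemannian geometry}\label{s.prelim}

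Our reference is \cite{ABB}. Let $M$ be a connected manifold with a bracket-generating family of smooth vector fields $Z_1,\dots,Z_m$, whose rank may vary. A horizontal curve solves $\dot\gamma=\sum u_iZ_i(\gamma)$, and
\[
    f_x(y):=\tfrac12d(x,y)^2
\]
is the least value of $\frac12\int_0^1|u|^2$ over horizontal curves from $x$ to $y$. We always assume that $d$ is complete, so that closed balls are compact and minimizers exist. The distance depends only on the Hamiltonian $H=\frac12\sum\langle p,Z_i\rangle^2$. So do the horizontal gradient $\nabla f=\sum(Z_if)Z_i$ and, once $\m$ is fixed, the sub-Laplacian $\Delta f=\operatorname{div}_\m\nabla f$.

A minimizer is normal or abnormal. The normal geodesic with initial covector $\lambda\in T_x^*M$ is $\gamma_\lambda(t)=\exp_x(t\lambda)$. A point is \emph{Riemannian} if the $Z_i$ span the tangent space there. An abnormal lift never vanishes and annihilates the $Z_i$. Hence a minimizer through a Riemannian point is normal and not abnormal, and its lift is determined by its velocity at that point.

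A point $y$ is a \emph{smooth point} for $x$ if there is a unique minimizer from $x$ to $y$, this minimizer is not abnormal, and its initial covector is a regular point of $\exp_x$. Let $\Sigma_x$ be the set of smooth points.

\begin{theorem}[\cite{Agrachev}, {\cite[Chapter 11]{ABB}}]\label{t.smooth}
    The set $\Sigma_x$ is open and dense. On it, $f_x$ and the initial covector $\lambda$ of the minimizer are smooth functions of $y$, and $\nabla f_x(y)=\dot\gamma_\lambda(1)$.
\end{theorem}

Let $J_\lambda(t)$ be the Jacobian at $\lambda$ of the map $\lambda\mapsto\exp_x(t\lambda)$, with respect to a Lebesgue measure on $T_x^*M$ and to $\m$. On $\Sigma_x$ the flow of $\nabla f_x$ is $\exp_x(\lambda)\mapsto\exp_x(e^s\lambda)$. Therefore
\begin{equation}\label{e.jacobian}
    t\,\frac{d}{dt}\log|J_\lambda(t)|=\Delta f_x(\gamma_\lambda(t))
\end{equation}
whenever $\gamma_\lambda|_{[0,t]}$ is minimizing and $\gamma_\lambda(t)\in\Sigma_x$.

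\begin{lemma}\label{l.necessary}
    If $y\in\Sigma_x$ and \eqref{e.MCP} holds for all Borel sets $A$ in a neighborhood of $y$, then $\Delta f_x(y)\leq N$.
\end{lemma}

\begin{proof}
    Shrinking $A$ to $y=\exp_x(\lambda)$ gives $|J_\lambda(t)|\geq t^N|J_\lambda(1)|$ for $t<1$ close to $1$. Differentiate at $t=1$ and use \eqref{e.jacobian}.
\end{proof}

\section{Grushin-type structures and Hamiltonian theory}\label{s.ham}

\subsection{The local estimate}
In a chart as in Definition~\ref{d.type}, put $\sigma=\diag(\sigma_1,\dots,\sigma_k)$, so that horizontal curves solve $\dot x=\sigma(x)u$. We write $\partial_j$ for the gradient in the block $x_j$, and $D^2$ for the coordinate Hessian. Then
\[
    \Delta f=\tr(\sigma^TD^2f\,\sigma)+\sum_j\langle c_j,\partial_jf\rangle,\qquad |c_j|\leq C|\sigma_j|
\]
on compact sets. By \eqref{e.conformal}, $\kappa|\sigma_j||\partial_jf_x|\leq|\nabla f_x|=d(x,\cdot)$. Hence, on $\Sigma_x$,
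\begin{equation}\label{e.trace}
    \bigl|\Delta f_x-\tr(\sigma^TD^2f_x\,\sigma)\bigr|\leq C\,d(x,\cdot).
\end{equation}
The following estimate is the core of the paper. We include parameters in view of Theorem~\ref{t.poly}.

\begin{proposition}\label{p.local}
    Let $U\subset\R^n$ be open, $K\subset U$ compact, and $\Theta$ a compact subset of a Euclidean space. Let the matrices $\sigma_j^\theta(x)$ be analytic in $(\theta,x)$ near $\Theta\times U$, and satisfy \eqref{e.conformal} on $\Theta\times U$. Suppose that for each $\theta\in\Theta$ the set $U$ is a chart of a complete sub-Riemannian manifold with Hamiltonian \eqref{e.split}, and fix a smooth positive measure on $U$. Then there are $r_0>0$ and $C_0\geq1$ such that
    \[
        \Delta f_x(y)\leq C_0\qquad\text{whenever }\ \theta\in\Theta,\quad y\in K\cap\Sigma_x,\quad d(x,y)\leq r_0.
    \]
\end{proposition}

\subsection{Time-dependent problems}
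A \emph{problem} $\cP$ consists of a relatively open set $\Omega\subset[0,1]\times\R^n$ and of smooth functions $b$, $\sigma$, $W$ on $\Omega$. Here $b=(b_1,\dots,b_k)$ is a vector, $W$ is a scalar, and $\sigma=\diag(\sigma_1,\dots,\sigma_k)$ satisfies \eqref{e.conformal}. The constant $\kappa$ is the same for all problems below. The trajectory of a control $v=(v_1,\dots,v_k)\in L^2$ solves
\[
    \dot\xi=b(t,\xi)+\sigma(t,\xi)v,\qquad\xi(0)=0,
\]
and its graph is required to stay in $\Omega$. The endpoint, the cost and the value function are
\[
    E(v)=\xi(1),\qquad \cJ(v)=\int_0^1\Bigl(\tfrac12|v|^2-W(t,\xi)\Bigr)dt,\qquad F(y)=\inf_{E(v)=y}\cJ(v).
\]
We call $v$ a \emph{minimizer} if $\cJ(v)=F(E(v))$. If moreover $F$ is $C^2$ near $y=E(v)$, we set
\[
    T:=\tr\bigl(\sigma(1,y)^TD^2F(y)\,\sigma(1,y)\bigr).
\]
The Hamiltonian of the problem is
\[
    \cH(t,\xi,p)=\langle p,b\rangle+\tfrac12|\sigma^Tp|^2+W.
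\]
Let $I$ be a set of blocks. An \emph{$I$-extremal} is a curve $(\xi,p)$ on $[0,1]$ with $\xi(0)=0$ such that
\[
    \xi_j=p_j=0\quad(j\notin I),\qquad\qquad\dot\xi_j=\partial_{p_j}\cH,\quad\dot p_j=-\partial_{\xi_j}\cH\quad(j\in I).
\]
It is determined by $p(0)$. No equation is imposed in the blocks outside $I$.

\begin{lemma}\label{l.change}
    Let $(\bar\xi,\bar p)$ be an $I$-extremal of $\cP$ and let $L>0$. Let $R$ be the linear map that multiplies block $j$ by a number $R_j>0$, with $R_j=1$ for $j\in I$. Put $\cK(t,\xi)=\cH(t,\xi,\bar p(t))$. The substitution
    \begin{equation}\label{e.change}
        \xi=\bar\xi+LR\xi',\qquad v=\sigma(t,\xi)^T\bar p+Lv'
    \end{equation}
    is a bijection between the trajectories of $\cP$ and those of the problem $\cP'$ with data
    \begin{equation}\label{e.newdata}
        \begin{gathered}
            \sigma_j'=\frac{\sigma_j(t,\xi)}{R_j},\qquad
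            b_j'=\frac{b_j(t,\xi)+\sigma_j\sigma_j^T(t,\xi)\,\bar p_j-\dot{\bar\xi}_j}{LR_j},\\
            W'=\frac{\cK(t,\xi)-\cK(t,\bar\xi)+\langle\dot{\bar p},\xi-\bar\xi\rangle}{L^2}.
        \end{gathered}
    \end{equation}
    \begin{enumerate}[label=\normalfont\roman*)]
        \item It takes minimizers to minimizers, preserves the $C^2$ regularity of the value function, and leaves $T$ unchanged.
        \item With $\tilde\xi=\bar\xi+L\tilde\xi'$ and $\tilde p=\bar p+L\tilde p'$, the $I$-extremals $(\tilde\xi,\tilde p)$ of $\cP$ correspond to the $I$-extremals $(\tilde\xi',\tilde p')$ of $\cP'$. For any trajectory related by \eqref{e.change},
              \begin{equation}\label{e.error}
                  v-\sigma(t,\xi)^T\tilde p=L\bigl(v'-\sigma'(t,\xi')^T\tilde p'\bigr).
              \end{equation}
    \end{enumerate}
\end{lemma}

\begin{proof}
    We have $\dot\xi=b+\sigma\sigma^T\bar p+L\sigma v'$. This gives the formulas for $\sigma'$ and $b'$, and also
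    \[
        \tfrac12|v|^2-W=\langle\bar p,\dot\xi\rangle-\cK(t,\xi)+\tfrac12L^2|v'|^2.
    \]
    Integration by parts yields $\cJ(v)=c+\langle\bar p(1),\xi(1)\rangle+L^2\cJ'(v')$, with $c$ independent of $v$. So $F$ and $L^2F'$ differ by an affine function. Thus $D^2F=R^{-1}(D^2F')R^{-1}$, and i) follows from $\sigma=R\sigma'$. If $p=\bar p+LR^{-1}p'$, then
    \[
        L^2\cH'(t,\xi',p')=\cH(t,\xi,p)-\cH(t,\bar\xi,\bar p)+\langle\dot{\bar p},\xi-\bar\xi\rangle-\langle\dot{\bar\xi},p-\bar p\rangle .
    \]
    Hence Hamilton's equations correspond block by block. Identity \eqref{e.error} is immediate from \eqref{e.change}.
\end{proof}

\section{Analytic families of functions}\label{s.tame}

From now on we work with sequences indexed by $\nu$, and we pass to subsequences without relabelling.

\begin{definition}
    A sequence of functions $h_\nu(t,\xi)$ is \emph{tame} if there are parameters $\theta_\nu\to0$ in some $\R^\ell$, and a function $G$ analytic on a neighborhood of $\{0\}\times[0,1]\times\R^n$, with the following property. On each compact subset of $[0,1]\times\R^n$, the function $h_\nu$ is defined and equal to $G(\theta_\nu,\cdot,\cdot)$ for all large $\nu$.
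\end{definition}

The definition applies entrywise to vectors and matrices, and in particular to functions of $t$ alone. A tame sequence converges in $C^\infty_{\mathrm{loc}}$ to the analytic function $h_\infty=G(0,\cdot,\cdot)$. Convergent sequences of numbers are tame. By concatenating parameters one sees that tameness is preserved by sums, products, derivatives and compositions. Solutions of analytic differential equations depend analytically on parameters. Therefore the solutions of differential equations with tame right-hand sides and convergent initial data are tame, provided that the limit solution exists on $[0,1]$.

We shall need to divide a tame sequence by its own size, however small that is. We use Frisch's theorem \cite{Frisch} that the ring of germs of real-analytic functions along a compact segment of a Euclidean space is Noetherian.

\begin{lemma}\label{l.normalize}
    Let $\theta_\nu\to0$, and let $w_\nu\to0$ be diagonal $n\times n$ matrices. Let $h_\nu(t,\xi)$ be a vector whose entries have the form $\lambda_\nu G(\theta_\nu,t,w_\nu\xi)$. Here $G$ is analytic near $\{0\}\times[0,1]\times\{0\}$ and the $\lambda_\nu$ are arbitrary real numbers, both depending on the entry. Then, along a subsequence,
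    \[
        h_\nu=c_\nu\hat h_\nu
    \]
    on compact sets for large $\nu$, where $c_\nu\geq0$, the sequence $\hat h_\nu$ is tame, and $\hat h_\infty\not\equiv0$.
\end{lemma}

\begin{proof}
    Fix an entry, and let $\tilde G(\theta,t,\eta,s)=G(\theta,t,s\eta)$, regarded as a germ along the segment $\theta=0$, $\eta=0$, $s=0$. The ideals generated by $\tilde G,\partial_s\tilde G,\dots,\partial_s^r\tilde G$ increase with $r$, so they stabilize. Thus $\tilde G$ solves a linear equation
    \[
        \partial_s^r\tilde G=\sum_{i<r}a_i\,\partial_s^i\tilde G
    \]
    with analytic coefficients. For $i<r$, the solution of this equation that equals $s^i+O(s^r)$ has the form $s^iU_i(\theta,t,\eta,s)$, with $U_i$ analytic and equal to $1$ at $s=0$. Expanding $\tilde G$ in these solutions gives
    \[
        G(\theta,t,s\eta)=\sum_{|\beta|<r}G_\beta(\theta,t)\,(s\eta)^\beta\,U_{|\beta|}(\theta,t,\eta,s),
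    \]
    where $G_\beta=\partial_\eta^\beta G(\theta,t,0)/\beta!$. Choose $s_\nu\to0$, $s_\nu>0$, with $w_\nu/s_\nu\to0$, and substitute $s=s_\nu$ and $\eta=w_\nu\xi/s_\nu$. The factors $U_i$ become tame sequences $U_{i,\nu}(t,\xi)$ with limit $1$.

    The same argument with $\partial_t$ in place of $\partial_s$ shows that $G_\beta$ solves a monic linear equation in $t$, with coefficients analytic near $\{0\}\times[0,1]$. Let $\Psi_{\beta,i}(\theta,t)$ be its fundamental solutions normalized at $t=0$. They are analytic near $\{0\}\times[0,1]$, and for each $\beta$ the functions $\Psi_{\beta,i}(0,\cdot)$ are linearly independent. Our entry is therefore a finite sum
    \[
        \sum_{\beta,i}c_{\beta,i,\nu}\,\Psi_{\beta,i}(\theta_\nu,t)\,\xi^\beta\,U_{|\beta|,\nu}(t,\xi)
    \]
    with constant coefficients $c_{\beta,i,\nu}$. Let $c_\nu$ be the largest absolute value of these constants over all entries. If $c_\nu=0$ along a subsequence, take for $\hat h_\nu$ any nonzero constant. Otherwise we may assume that all the ratios $c_{\beta,i,\nu}/c_\nu$ converge. Then $h_\nu/c_\nu$ is tame. Its limit is nonzero, because the functions $\Psi_{\beta,i}(0,t)\xi^\beta$ belonging to one entry are linearly independent.
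\end{proof}

\section{Limits of minimizers}\label{s.limits}

\subsection{Model systems}
The blow-ups will converge to systems of the following form.

\begin{definition}\label{d.model}
    Let $J$ be a set of blocks. A \emph{model system with base $J$} is a pair $(b,\sigma)$, analytic on $[0,1]\times\R^n$ and satisfying \eqref{e.conformal}, together with an ordering of the blocks in which those of $J$ come first, such that:
    \begin{enumerate}[label=\normalfont\roman*)]
        \item for $j\in J$, $\sigma_j$ depends only on $t$, and $b_j$ is a linear function of $\xi_J=(\xi_i)_{i\in J}$ with coefficients depending on $t$;
        \item for $j\notin J$, $b_j=0$, and $\sigma_j$ depends only on $t$ and on the blocks preceding $j$;
        \item no $\sigma_j$ vanishes identically.
    \end{enumerate}
\end{definition}

A model system is solved by one linear equation followed by successive integrations, so every control in $L^2$ has a trajectory. Block $j$ is \emph{active} for a control $v$ with trajectory $\xi$ if $\sigma_j(t,\xi(t))\not\equiv0$. The blocks of $J$ are always active, and $\xi_j\equiv0$ in an inactive block. Let $v^0$ be obtained from $v$ by setting the inactive components equal to zero. It has the same trajectory as $v$.

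Put $P=\prod_j|\sigma_j|^2$. This is a nonzero analytic function, so $P(t_0,\cdot)\not\equiv0$ for all but finitely many $t_0\in(0,1)$. Fix such a $t_0$, and call a control \emph{generic} if $P(t_0,\xi(t_0))\neq0$. For a generic control all blocks are active.

\begin{lemma}\label{l.generic}
    Let $v$ be a control of a model system, and let $I$ be its set of active blocks.
    \begin{enumerate}[label=\normalfont\roman*)]
        \item The map $w\mapsto E(w)_I$, restricted to controls with $w_j=0$ for $j\notin I$, is a submersion at $v^0$.
        \item There are generic controls $v^\varepsilon$ with $E(v^\varepsilon)=E(v)$ and $v^\varepsilon\to v^0$ in $L^2$ as $\varepsilon\to0$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    By \eqref{e.conformal}, $\sigma_j$ has full row rank wherever it is nonzero. For $j\in J$ this holds at all but finitely many times. So the linear system for $\xi_J$ is controllable on every time interval. For $j\in I\setminus J$ the matrix $\int_0^1\sigma_j\sigma_j^T(t,\xi(t))\,dt$ is invertible. The differential in i) is therefore block triangular with surjective diagonal blocks, which proves i).

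    For ii) we construct $v^\varepsilon$ one block at a time, treating $J$ as a single first block. We require, after block $j$ has been treated, that
    \[
        v^\varepsilon_{\leq j}\to v^0_{\leq j},\qquad\xi^\varepsilon_{\leq j}(1)=\xi_{\leq j}(1),\qquad P\bigl(t_0,\xi^\varepsilon_{\leq j}(t_0),\cdot\bigr)\not\equiv0.
    \]
    Once the last condition holds for the earlier blocks, analyticity shows that it holds for a dense set of values of $\xi^\varepsilon_j(t_0)$. For the first block, controllability on $[0,t_0]$ and on $[t_0,1]$ lets us reach such a value and return to $\xi_J(1)$, by a perturbation of norm at most $\varepsilon$.

    Let $j\notin J$, and suppose that the earlier blocks have been treated. Then $s^\varepsilon(t):=\sigma_j(t,\xi^\varepsilon_{<j}(t))$ converges uniformly to $\sigma_j(t,\xi(t))$, and $s^\varepsilon(t_0)\neq0$. We first achieve the correct endpoint. If $j$ is inactive, the zero control does this. If $j$ is active, we use $v_j+(s^\varepsilon)^Tc^\varepsilon$ for a suitable constant vector $c^\varepsilon$. We have $c^\varepsilon\to0$, because $\int s^\varepsilon(s^\varepsilon)^T$ tends to an invertible matrix and the endpoint error of $v_j$ tends to zero. Finally, $s^\varepsilon$ has full rank near $t_0$. So a further perturbation of norm at most $\varepsilon$, supported near $t_0$, moves $\xi_j^\varepsilon(t_0)$ to any point of a small ball without changing $\xi_j^\varepsilon(1)$. We choose a point in the dense set above.
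\end{proof}

\subsection{Convergence of minimizers}
A \emph{marked sequence} is a sequence of problems $\cP_\nu$ with minimizers $v_\nu$ and trajectories $\xi_\nu$, such that the $v_\nu$ are bounded in $L^2$, each $F_\nu$ is $C^2$ near $\xi_\nu(1)$, and every compact subset of $[0,1]\times\R^n$ lies in $\Omega_\nu$ for large $\nu$. The numbers $T_\nu$ are then defined.

A marked sequence is \emph{normalized with base $J$} if $(b_\nu,\sigma_\nu)$ converges in $C^\infty_{\mathrm{loc}}$ to a model system with base $J$, and
\begin{equation}\label{e.W}
    W_\nu(t,\xi)=W_\nu^0(t,\xi)+\Lambda_\nu\langle g_\nu(t),\xi\rangle,\qquad\Lambda_\nu\geq0,
\end{equation}
where $W_\nu^0$ converges in $C^\infty_{\mathrm{loc}}$. We require either that $\Lambda_\nu=0$ for all $\nu$, or that $g_\nu$ converges in $C^\infty$ to an analytic function $g\not\equiv0$ with $g_j=0$ for $j\in J$. The numbers $\Lambda_\nu$ are not assumed to be bounded.

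\begin{proposition}\label{p.limit}
    A normalized sequence has a subsequence with the following properties.
    \begin{enumerate}[label=\normalfont\roman*)]
        \item The numbers $\Lambda_\nu$ have a finite limit. Thus $W_\nu$ converges and there is a limit problem $\cP_\infty$.
        \item The controls $v_\nu$ converge strongly in $L^2$ to a control $v_\infty$, and $\xi_\nu\to\xi_\infty$ uniformly. If $I$ is the set of active blocks of $v_\infty$, there is an $I$-extremal $(\xi_\infty,p_\infty)$ of $\cP_\infty$ with $v_\infty=\sigma_\infty(t,\xi_\infty)^Tp_\infty$.
        \item If all blocks are active, then $T_\nu$ is bounded above.
    \end{enumerate}
\end{proposition}

\begin{proof}
    We may assume that $v_\nu\rightharpoonup v_\infty$ weakly. The systems are affine in the control and their coefficients converge, so $\xi_\nu$ converges uniformly to the trajectory $\xi_\infty$ of $v_\infty$. Put $y=\xi_\infty(1)$.

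    Let $w$ be a generic control of the model system with endpoint $y$. By Lemma~\ref{l.generic}~i), there are controls $h_1,\dots,h_n$ such that $s\mapsto E_\infty(w+\sum s_ih_i)$ is a local diffeomorphism at $s=0$. The corresponding maps for $\cP_\nu$ converge to it in $C^1$. So there are controls $w_\nu$ with
    \begin{equation}\label{e.recovery}
        w_\nu\to w\text{ in }L^2,\qquad E_\nu(w_\nu)=\xi_\nu(1),\qquad\text{and hence}\qquad\cJ_\nu(v_\nu)\leq\cJ_\nu(w_\nu).
    \end{equation}

    \textbf{Proof of i)} Suppose that $\Lambda_\nu\to\infty$. Dividing \eqref{e.recovery} by $\Lambda_\nu$ gives
    \begin{equation}\label{e.linear}
        \int_0^1\langle g,\zeta\rangle\,dt\leq\int_0^1\langle g,\xi_\infty\rangle\,dt
    \end{equation}
    for the trajectory $\zeta$ of every generic control with endpoint $y$. Let $i$ be the last block with $g_i\not\equiv0$, so that $i\notin J$. Since $g_i$ is analytic, we may choose $t_0$ so that also $g_i(t_0)\neq0$. Take one generic control with endpoint $y$, given by Lemma~\ref{l.generic}~ii), and let $\zeta$ be its trajectory. On a short interval to the right of $t_0$, the matrix $\sigma_i(t,\zeta(t))$ has full rank and $\langle g_i(t),g_i(t_0)\rangle>0$. Let $\psi\geq0$ be a nonzero smooth function supported in that interval. For any $\tau>0$ we can change the control in block $i$ so that $\zeta_i$ is replaced by $\zeta_i+\tau\psi\,g_i(t_0)$.

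    This does not affect the earlier blocks, the endpoint in block $i$, or the point $\zeta(t_0)$. In particular the later coefficients $\sigma_j$ still have full rank at $t_0$. So the endpoints in the later blocks can be restored, one after another, by controls supported in $[t_0,1]$. The result is a generic control with endpoint $y$ for which the left side of \eqref{e.linear} has increased by a fixed positive multiple of $\tau$. For large $\tau$ this is a contradiction.

    \textbf{Proof of ii)} Let $w$ be any control of the model system with endpoint $y$. Apply \eqref{e.recovery} to the generic controls $w^\varepsilon\to w^0$ of Lemma~\ref{l.generic}~ii). Together with weak lower semicontinuity, this gives
    \[
        \cJ_\infty(v_\infty)\leq\liminf_\nu\cJ_\nu(v_\nu)\leq\limsup_\nu\cJ_\nu(v_\nu)\leq\cJ_\infty(w^0)\leq\cJ_\infty(w).
    \]
    Hence $v_\infty$ is a minimizer of $\cP_\infty$. For $w=v_\infty$ all these inequalities are equalities. It follows that $v_\infty=v_\infty^0$ and that $\|v_\nu\|\to\|v_\infty\|$, so the convergence is strong. In particular $v_\infty$ is minimizing among the controls that vanish outside $I$. Their trajectories also vanish outside $I$. By Lemma~\ref{l.generic}~i) the endpoint constraint of this restricted problem is regular at $v_\infty$. The Lagrange multiplier rule then provides the $I$-extremal.

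    \textbf{Proof of iii)} Choose $h_1,\dots,h_n$ such that $s\mapsto E_\infty(v_\infty+\sum s_ih_i)$ is a local diffeomorphism at $0$. The functions
    \[
        e_\nu(s)=E_\nu\Bigl(v_\nu+\sum s_ih_i\Bigr),\qquad j_\nu(s)=\cJ_\nu\Bigl(v_\nu+\sum s_ih_i\Bigr)
    \]
    converge in $C^2$ near $0$. So $j_\nu\circ e_\nu^{-1}$ has bounded Hessian at $\xi_\nu(1)$. It is at least $F_\nu$ near that point, with equality at the point. Thus $D^2F_\nu(\xi_\nu(1))$ is bounded above. Since $\sigma_\nu(1,\xi_\nu(1))$ is bounded, $T_\nu$ is bounded above.
\end{proof}

\section{Iterated blow-up along a minimizer}\label{s.blowup}

A normalized sequence with base $J$ is \emph{admissible} if $b_\nu$, $\sigma_\nu$, $W_\nu^0$ and $g_\nu$ are tame, and
\begin{equation}\label{e.moving}
    b_{\nu,j}=0\quad\text{and}\quad\xi_{\nu,j}(1)\neq0\qquad\text{for all }j\notin J\text{ and all }\nu.
\end{equation}
The next lemma produces admissible sequences.

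\begin{lemma}\label{l.blowup}
    Consider a marked sequence with $b_\nu,\sigma_\nu,W_\nu$ tame and with uniformly bounded trajectories $\xi_\nu$. Let $I$ be a set of blocks such that \eqref{e.moving} holds with $I$ in place of $J$. Let $(\bar\xi_\nu,\bar p_\nu)$ be a tame sequence of $I$-extremals of $\cP_\nu$, and assume that
    \[
        I=\bigl\{j:\sigma_{\infty,j}(t,\bar\xi_\infty(t))\not\equiv0\bigr\},\qquad
        0<L_\nu:=\bigl\|v_\nu-\sigma_\nu(\cdot,\xi_\nu)^T\bar p_\nu\bigr\|_{L^2}\to0.
    \]
    Then, along a subsequence, there are scalings $R_\nu$ such that the substitution \eqref{e.change} with $L=L_\nu$ and $R=R_\nu$ gives an admissible sequence with base $I$.
\end{lemma}

\begin{proof}
    We omit the index $\nu$. Constants $C$ do not depend on it. Let $\mathbf B=\{\eta\in\R^n:|\eta_j|\leq1\text{ for all }j\}$, and for a vector $R$ of nonnegative numbers put
    \[
        S_j(R)=\max\bigl\{|\sigma_j(t,\bar\xi(t)+LR\eta)|:t\in[0,1],\ \eta\in\mathbf B\bigr\}.
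    \]

    \textbf{Choice of the scales.} Start with $R_j=1$ for $j\in I$ and $R_j=0$ otherwise. Among the blocks with $R_j=0$, select one for which $S_j(R)$ is largest, and replace $R_j$ by that value. Repeat until every block has been selected. We order the blocks outside $I$ as they were selected. Along a subsequence this order does not depend on $\nu$.

    We check that each selected value is positive. Otherwise, let $V$ be the set of blocks remaining at that stage, so that $S_j(R)=0$ for all $j\in V$. We have $\bar\xi_V=0$, and the other scales are positive. By analyticity, each $\sigma_j$ with $j\in V$ vanishes on the part of $\{\xi_V=0\}$ lying in a fixed ball that contains all the curves $\xi$ and $\bar\xi$. Since $b_V=0$, the minimizer satisfies $|\dot\xi_V|\leq C|\xi_V||v|$. Hence $\xi_V\equiv0$, contrary to \eqref{e.moving}.

    The matrices $\sigma$ are uniformly Lipschitz on compact sets. So assigning the value $R_j$ increases each $S_i$ by at most $CLR_j$, and the next selected value is at most $(1+CL)R_j$. The first selected value tends to zero, by the description of $I$. Therefore, for $j\notin I$ and large $\nu$,
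    \begin{equation}\label{e.scales}
        R_j\to0,\qquad R_i\leq2R_j\quad\text{for every block $i$ after $j$}.
    \end{equation}

    \textbf{The blocks outside $I$.} Let $j\notin I$, and let $\xi'_{<j}$ be obtained from $\xi'$ by setting block $j$ and all later blocks equal to zero. By construction and by \eqref{e.scales},
    \begin{equation}\label{e.almost}
        \max_{[0,1]\times\mathbf B}|\sigma_j'(t,\xi'_{<j})|=1,\qquad
        |\sigma_j'(t,\xi')-\sigma_j'(t,\xi'_{<j})|\leq CL|\xi'|,
    \end{equation}
    the second estimate being valid on compact sets. Lemma~\ref{l.normalize}, with $w=LR$, gives
    \[
        \sigma_j(t,\bar\xi+LR\xi')=c\,\hat\sigma_j(t,\xi'),
    \]
    where $\hat\sigma_j$ is tame with a nonzero limit. That limit is analytic, so it does not vanish identically on $[0,1]\times\mathbf B$. By \eqref{e.almost}, the ratio $c/R_j$ tends to a finite positive number. Thus $\sigma_j'$ is tame. Again by \eqref{e.almost}, its limit is nonzero and depends only on $t$ and on the preceding blocks. Finally $b_j$, $\bar p_j$ and $\bar\xi_j$ vanish, so $b_j'=0$ and $\xi_j'(1)\neq0$.

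    \textbf{The blocks in $I$.} For $j\in I$ the sequence $\sigma_j'$ is tame, and its limit is $\sigma_{\infty,j}(t,\bar\xi_\infty(t))\not\equiv0$. Put $B_j=b_j+\sigma_j\sigma_j^T\bar p_j$. Then $\dot{\bar\xi}_j=B_j(t,\bar\xi)$, and so
    \[
        b_j'=\int_0^1D_\xi B_j(t,\bar\xi+sLR\xi')\,R\xi'\,ds.
    \]
    This is tame. By \eqref{e.scales}, its limit is a linear function of $\xi'_I$. We have shown that $(b',\sigma')$ converges to a model system with base $I$.

    \textbf{The potential.} We have $\dot{\bar p}_j=-\partial_j\cK(t,\bar\xi)$ for $j\in I$, and $\dot{\bar p}_j=0$ otherwise. Taylor's formula in \eqref{e.newdata} gives
    \[
        W'=\int_0^1(1-s)\,D^2\cK(t,\bar\xi+sLR\xi')[R\xi',R\xi']\,ds+\sum_{j\notin I}\frac{R_j}{L}\bigl\langle\partial_j\cK(t,\bar\xi),\xi_j'\bigr\rangle.
    \]
    The first term is tame. Lemma~\ref{l.normalize}, applied to the coefficient vector of the second term, puts $W'$ in the form \eqref{e.W} with $g$ tame.

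    The new domains exhaust $[0,1]\times\R^n$ because $LR\to0$. Moreover $\|v'\|_{L^2}=1$ by the definition of $L$. So the new sequence is marked, by Lemma~\ref{l.change}~i), and it is admissible.
\end{proof}

\begin{proposition}\label{p.induction}
    Every admissible sequence has a subsequence along which $T_\nu$ is bounded above.
\end{proposition}

\begin{proof}
    Pass to a subsequence as in Proposition~\ref{p.limit}, and let $I\supseteq J$ be the set of active blocks of the limit. We argue by downward induction on the cardinality of $I$. If $I$ contains all blocks, we apply Proposition~\ref{p.limit}~iii). Assume that it does not.

    Since $\Lambda_\nu$ converges, $W_\nu$ is tame. Let $\mathcal B$ be a small closed ball, centered at $p_\infty(0)$, in the space of covectors that vanish outside $I$. For $q\in\mathcal B$ and large $\nu$, including $\nu=\infty$, the problem $\cP_\nu$ has an $I$-extremal $(\xi_\nu^q,p_\nu^q)$ with initial covector $q$. Define
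    \[
        \operatorname{err}_\nu(q)=\bigl\|v_\nu-\sigma_\nu(\cdot,\xi_\nu)^Tp_\nu^q\bigr\|_{L^2}.
    \]
    Since $v_\nu\to v_\infty$ strongly, $\operatorname{err}_\nu\to\operatorname{err}_\infty$ uniformly on $\mathcal B$. The limit vanishes at $p_\infty(0)$, and only there. Indeed, suppose that $\operatorname{err}_\infty(q)=0$. For each $j\in I$, condition \eqref{e.conformal} gives $p^q_{\infty,j}=p_{\infty,j}$ on an interval where $\sigma_{\infty,j}(t,\xi_\infty(t))\neq0$. Both functions are analytic, so they agree at $t=0$.

    Let $q_\nu$ minimize $\operatorname{err}_\nu$ on $\mathcal B$, and put $L_\nu=\operatorname{err}_\nu(q_\nu)$. Then $q_\nu\to p_\infty(0)$ and $L_\nu\to0$. For $j\notin I$ we have $L_\nu\geq\|v_{\nu,j}\|>0$, by \eqref{e.moving}. The extremals with initial covectors $q_\nu$ form a tame sequence with limit $(\xi_\infty,p_\infty)$. Lemma~\ref{l.blowup} therefore gives an admissible sequence $(\cP_\nu',v_\nu')$ with base $I$, and it has the same numbers $T_\nu$ by Lemma~\ref{l.change}~i).

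    Apply Proposition~\ref{p.limit} to the new sequence, and let $I'\supseteq I$ be the set of active blocks of its limit. We claim that $I'\neq I$. If $I'=I$, then $v_\infty'=\sigma_\infty'(t,\xi_\infty')^Tp_\infty'$ for an $I$-extremal of $\cP_\infty'$. Let $q'$ be its initial covector. The strong convergence of $v_\nu'$ shows that the error function of the new problems satisfies $\operatorname{err}_\nu'(q')\to0$. By Lemma~\ref{l.change}~ii),
    \[
        \operatorname{err}_\nu(q_\nu+L_\nu q')=L_\nu\operatorname{err}_\nu'(q')<L_\nu
    \]
    for large $\nu$. Since $q_\nu+L_\nu q'\in\mathcal B$ for large $\nu$, this contradicts the choice of $q_\nu$. So $I'$ is strictly larger than $I$, and the induction hypothesis applies to the new sequence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.local}]
    Suppose that the statement fails. Then there are parameters $\theta_\nu\to\theta_\infty$, points $x_\nu$, and points $y_\nu\in\Sigma_{x_\nu}$ converging to some $y_\infty\in K$, such that
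    \[
        d(x_\nu,y_\nu)\to0,\qquad\Delta f_{x_\nu}(y_\nu)\to+\infty.
    \]
    The vector fields are uniformly bounded near $K$. Hence $x_\nu\to y_\infty$, and minimizers from $x_\nu$ to points near $y_\nu$ stay in a compact subset of $U$. After moving $y_\nu$ slightly within the open set $\Sigma_{x_\nu}$, we may assume that $y_\nu$ and $x_\nu$ differ in every block.

    Put $\varepsilon_\nu=d(x_\nu,y_\nu)^{1/2}$, and substitute $x=x_\nu+\varepsilon_\nu\xi$ and $u=\varepsilon_\nu v$. This gives a marked sequence with the tame data
    \[
        b_\nu=0,\qquad W_\nu=0,\qquad\sigma_\nu(t,\xi)=\sigma^{\theta_\nu}(x_\nu+\varepsilon_\nu\xi).
    \]
    Its minimizers have norm $\|v_\nu\|=\varepsilon_\nu\to0$ and uniformly bounded trajectories. Near the endpoint, $F_\nu(\xi)=\varepsilon_\nu^{-2}f_{x_\nu}(x_\nu+\varepsilon_\nu\xi)$. So $T_\nu\to+\infty$ by \eqref{e.trace}.

    Apply Lemma~\ref{l.blowup} with $I=\{j:\sigma_j^{\theta_\infty}(y_\infty)\neq0\}$ and with the zero extremal. We obtain an admissible sequence with $T_\nu\to+\infty$, contradicting Proposition~\ref{p.induction}.
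\end{proof}

\section{Measure contraction in Grushin spaces}\label{s.MCP}

In this section $M$ is complete, analytic and of Grushin type. By the bracket-generating condition, no $\sigma_j$ vanishes on an open set. So the Riemannian points form an open set of full measure, whose complement is locally the zero set of the analytic function $\prod_j|\sigma_j|^2$. Normal geodesics are analytic. Hence a normal geodesic on $[0,1]$ that ends at a Riemannian point meets only finitely many points that are not Riemannian.

\begin{lemma}\label{l.far}
    Let $K\subset M$ be compact, and suppose that $\Delta f_z(y)\leq C_0$ whenever $y\in K\cap\Sigma_z$ and $d(z,y)\leq r_0$, where $C_0\geq1$. Then, for all $x\in M$ and all $y\in\Sigma_x$ in the interior of $K$,
    \[
        \Delta f_x(y)\leq C_0+\frac{2C_0}{r_0}\,d(x,y).
    \]
\end{lemma}

\begin{proof}
    We may assume that $d(x,y)>r_0$ and, by continuity, that $y$ is Riemannian. Let $\gamma$ be the minimizer from $x$ to $y$. The Jacobian of $\exp_y$ along the reversed geodesic is analytic up to a positive factor, and it is nonzero near $y$. So only finitely many points of $\gamma$ are conjugate to $y$. Choose a point $z$ of $\gamma$, not conjugate to $y$, with $r_0/2\leq d(z,y)\leq r_0$. The arc from $z$ to $y$ is the unique minimizer between these points and is not abnormal. Conjugacy is symmetric, so $y\in\Sigma_z$.

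    Write $d_x=d(x,\cdot)$. We have $d_x\leq d(x,z)+d_z$, with equality at $y$. Therefore, at $y$,
    \[
        \Delta d_x\leq\Delta d_z=\frac{\Delta f_z-1}{d_z}\leq\frac{2C_0}{r_0}.
    \]
    The result follows from $\Delta f_x=1+d_x\Delta d_x$.
\end{proof}

\begin{lemma}\label{l.sufficient}
    Let $0<r\leq\infty$, and suppose that $\Delta f_x\leq N$ on $\Sigma_x\cap B(x,r)$. Then \eqref{e.MCP} holds for all Borel sets $A\subset B(x,r)$.
\end{lemma}

\begin{proof}
    Let $\mathcal C$ be the Borel set of nonzero covectors $\lambda\in T_x^*M$ such that $\gamma_\lambda$ is minimizing on $[0,1]$, its endpoint is a Riemannian point of $B(x,r)$, and $J_\lambda(1)\neq0$. Every Riemannian point is reached by a normal minimizer. By Sard's theorem, $\exp_x(\mathcal C)$ has full measure in $B(x,r)$.

    Fix $\lambda\in\mathcal C$ and $0<t<1$. Any minimizer from $x$ to $\gamma_\lambda(t)$, followed by the rest of $\gamma_\lambda$, is a minimizer ending at a Riemannian point. It is thus normal, with the same final covector as $\gamma_\lambda$, and so it equals $\gamma_\lambda$. Hence $\gamma_\lambda|_{[0,t]}$ is the unique minimizer between its endpoints. If $\lambda'\in\mathcal C$ and $\gamma_{\lambda'}(t)=\gamma_\lambda(t)$, the two geodesics therefore agree on $[0,t]$. By analyticity they agree on $[0,1]$, and then $\lambda'=\lambda$. So $\lambda\mapsto\exp_x(t\lambda)$ is injective on $\mathcal C$.

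    For all but finitely many $t\in(0,1)$, the point $\gamma_\lambda(t)$ is Riemannian and $J_\lambda(t)\neq0$. For such $t$ we have $\gamma_\lambda(t)\in\Sigma_x$, and \eqref{e.jacobian} gives
    \[
        \frac{d}{dt}\log|J_\lambda(t)|\leq\frac Nt.
    \]
    This upper bound rules out zeros of $J_\lambda$ in $(0,1)$, since $\log|J_\lambda|$ would have to rise from $-\infty$ immediately after such a zero. Integration gives $|J_\lambda(t)|\geq t^N|J_\lambda(1)|$.

    The map $\exp_x$ is locally injective on $\mathcal C$, so some Borel set $\mathcal C_0\subset\mathcal C$ is mapped bijectively onto $\exp_x(\mathcal C)$. With $\mathcal C_A=\mathcal C_0\cap\exp_x^{-1}(A)$,
    \[
        \m(Z_t(x,A))\geq\int_{\mathcal C_A}|J_\lambda(t)|\,d\lambda\geq t^N\int_{\mathcal C_A}|J_\lambda(1)|\,d\lambda=t^N\m(A).\qedhere
    \]
\end{proof}

The proof gives a Borel selection of minimizers $\gamma_y$ such that $y\mapsto\gamma_y(t)$ pushes $\m|_{B(x,r)}$ forward to a measure at most $t^{-N}\m$. This is the form of the property used in \cite{Ohta}.

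\begin{proof}[Proof of Theorem~\ref{t.main}]
    Cover a compact neighborhood of $K$ by finitely many compact subsets of charts, and apply Proposition~\ref{p.local} to each, with $\Theta$ a point. Lemma~\ref{l.far} then gives \eqref{e.comparison}. If $B$ is bounded and $r>\operatorname{diam}B$, the balls $B(x,r)$ with $x\in B$ lie in one compact set. So $\Delta f_x$ is bounded above on $\Sigma_x\cap B(x,r)$, uniformly in $x\in B$, and Lemma~\ref{l.sufficient} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.poly}]
    Let $\rho_j$ be the row vector $(\rho_{j,i})_i$. The structure depends only on the functions $|\rho_j|^2$, which are positive semidefinite quadratic forms in the monomials of degree at most $D$. Taking square roots of these forms, we may assume that the length of each $\rho_j$ depends only on $j$ and $D$.

    Let $\Theta$ be the compact set of such families with $\max_{[-1,1]^n}|\rho_j|=1$ for every $j$. Each member is bracket generating. Indeed, once $\partial_{x_1},\dots,\partial_{x_{j-1}}$ lie in the generated Lie algebra, differentiating a nonzero $\rho_{j,i}$ produces $\partial_{x_j}$. Estimating one coordinate after another shows that each member is complete. It also shows that the closed unit balls about $0$ all lie in the interior of one compact set $K$. By Proposition~\ref{p.local} and Lemma~\ref{l.far}, there is $N=N(n,D)$ such that
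    \begin{equation}\label{e.unit}
        \Delta f_0(y)\leq N\qquad\text{whenever }\theta\in\Theta,\quad y\in\Sigma_0,\quad d(0,y)=1.
    \end{equation}

    Now take any polynomial Grushin space of degree at most $D$, a point $x$, and $y\in\Sigma_x\setminus\{x\}$. Put $L=d(x,y)$, and define successively
    \[
        R_j=\max\bigl\{|\rho_j(x+LR\xi)|:\xi\in[-1,1]^n\bigr\}>0.
    \]
    The right side involves only $R_1,\dots,R_{j-1}$. The polynomials $\rho_j(x+LR\xi)/R_j$ form a member of $\Theta$. The affine map $\xi\mapsto x+LR\xi$ multiplies the distance of this member by $L$, and multiplies Lebesgue measure by a constant. It therefore preserves the quantity $\Delta f$, and \eqref{e.unit} gives $\Delta f_x(y)\leq N$. We conclude by Lemma~\ref{l.sufficient} with $r=\infty$.
\end{proof}

\begin{remark}\label{r.sharp}
    The Martinet structure $\partial_x$, $\partial_y+x^2\partial_z$ is polynomial and has the form \eqref{e.split}, with blocks $x$ and $(y,z)$. It violates \eqref{e.conformal}, and it satisfies no measure contraction property \cite{BorzaRizzi}.

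    That smooth structures can behave differently from analytic ones was shown in \cite{RizziZhang}. The following elementary example, for which we claim no novelty, shows this within our class. Take the fields $\partial_x$, $\partial_y$, $y\partial_z$, $\phi(x)\partial_z$ on $\R^3$, with $\phi(x)=e^{-1/x^2}$. The segment from $0$ to $(s,0,0)$, $s>0$, is the unique minimizer and ends at a Riemannian point. Along it, $J_\lambda(t)=t^2\int_0^t\phi(s\tau)^2\,d\tau$. Hence
    \[
        \Delta f_0(s,0,0)=2+\frac{\phi(s)^2}{\int_0^1\phi(s\tau)^2\,d\tau}\longrightarrow+\infty\qquad\text{as }s\to0.
    \]
    By Lemma~\ref{l.necessary}, inequality \eqref{e.MCP} fails in every neighborhood of $0$, for every $N$.
\end{remark}

\section{Sub-Riemannian surfaces}\label{s.surface}

In dimension two a single blow-up suffices, and so analyticity is not needed.

\begin{proof}[Proof of Theorem~\ref{t.surface}]
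    \textbf{Normal form.} We recall the standard construction; see \cite{ABS} and \cite[Chapter 9]{ABB}. The Hamiltonian does not vanish identically on any fiber. So near any point the method of characteristics gives a smooth function $x_1$ with $|\nabla x_1|=1$. Let $x_2$ be a first integral of $\nabla x_1$ with $dx_2\neq0$. Rotate the family $(Z_i)$ by a smooth orthogonal matrix, so that the unit vector $(Z_ix_1)_i$ becomes the first basis vector. In the chart $(x_1,x_2)$ the family is then
    \[
        \partial_{x_1},\qquad\rho_i(x_1,x_2)\,\partial_{x_2}.
    \]
    Thus the structure is of Grushin type. Put $\rho=(\rho_i)_i$.

    At each point some derivative $\partial_{x_1}^r\rho$ is nonzero. Indeed, the functions whose $x_1$-derivatives of all orders vanish at a given point form an ideal that is stable under $\partial_{x_1}$. If it contained every $\rho_i$, it would contain the second component of every iterated bracket. Along an abnormal curve we have $\rho=0$, so $x_2$ is constant, and then $x_1$ is constant by what was just shown. Hence there are no nonconstant abnormal minimizers; that is, the structure is ideal.

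    \textbf{The local estimate.} We claim that $\Delta f_x(y)\leq C_0$ whenever $y\in\Sigma_x$ and $d(x,y)\leq r_0$, for some $r_0>0$ and $C_0\geq1$. Otherwise there are points $x^\nu\to x^\infty$ and $y^\nu\in\Sigma_{x^\nu}$ with $0<L_\nu:=d(x^\nu,y^\nu)\to0$ and $\Delta f_{x^\nu}(y^\nu)\to+\infty$. In a chart as above, choose $r$ with $\partial_{x_1}^r\rho(x^\infty)\neq0$, and put
    \[
        R_\nu=\max_{0\leq i\leq r}L_\nu^i\,|\partial_{x_1}^i\rho(x^\nu)|\geq cL_\nu^r.
    \]
    Substitute $x=x^\nu+L_\nu(\xi_1,R_\nu\xi_2)$ and $u=L_\nu v$. This gives a marked sequence with $b_\nu=0$, $W_\nu=0$, $\|v_\nu\|=1$, and
    \[
        \sigma_{\nu,1}=1,\qquad\sigma_{\nu,2}(\xi)=R_\nu^{-1}\rho\bigl(x^\nu+L_\nu(\xi_1,R_\nu\xi_2)\bigr).
    \]
    By \eqref{e.trace} we have $T_\nu\to+\infty$. Setting $\xi_2=0$ changes $\sigma_{\nu,2}$ by $O(L_\nu)$ in $C^\infty_{\mathrm{loc}}$. Replacing the result by its Taylor polynomial of degree $r$ in $\xi_1$ changes it by $O(L_\nu^{r+1}/R_\nu)=O(L_\nu)$. So, along a subsequence, $\sigma_{\nu,2}$ converges to a nonzero vector-valued polynomial $Q(\xi_1)$. The sequence is thus normalized with base $\{1\}$.

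    By Proposition~\ref{p.limit}~ii), $\|v_\infty\|=1$. If the second block were inactive, then $v_{\infty,2}=0$, so $\xi_{\infty,1}$ would be nonconstant and $Q(\xi_{\infty,1})\not\equiv0$, which is absurd. Both blocks are therefore active. Proposition~\ref{p.limit}~iii) now contradicts $T_\nu\to+\infty$.

    \textbf{Conclusion.} In an ideal structure, the two endpoints of a nontrivial proper subarc of a minimizer are smooth points for each other; see \cite[Chapter 8]{ABB} and \cite{BR}. So the proof of Lemma~\ref{l.far} applies. As $M$ is compact, there is $N$ with $\Delta f_x\leq N$ on $\Sigma_x$ for all $x$. By \eqref{e.jacobian}, $|J_\lambda(t)|\geq t^N|J_\lambda(1)|$ along every minimizer ending at a smooth point. For ideal structures this inequality is equivalent to $\MCP(0,N)$, by \cite[Theorem 9 and Lemma 44]{BR}.
\end{proof}

\section{The curvature exponent of \texorpdfstring{$\alpha$}{alpha}-Grushin spaces}\label{s.exponent}

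Albert and Borza \cite[Theorem 1.2]{AB} proved that, for $a\geq1$, the plane $\G^2_a$ with Lebesgue measure satisfies $\MCP(0,N)$ if and only if $N\geq1+\mu_a$. For a positive integer $a$, the number \eqref{e.mu} can be written as
\begin{equation}\label{e.segment}
    \mu_a=\max_{x_0\in\R,\ x_1\neq0}\ \frac{x_1^{2a}}{\int_0^1\bigl(x_0+t(x_1-x_0)\bigr)^{2a}\,dt}.
\end{equation}
To see this, take $x_1=1$ and $x_0=1-s$, and note that $x_0>0$ gives a smaller quotient than $x_0=0$.

\begin{proof}[Proof of Theorem~\ref{t.exponent}]
    By Lemmas~\ref{l.necessary} and~\ref{l.sufficient}, the optimal exponent $N(\alpha)$ is the supremum of $\Delta f_q$ over $\Sigma_q$ and over all base points $q$. By density and continuity, it may be computed on any open dense set on which $f_q$ is smooth. Write $a=\alpha_1$, and let $\G'$ be the Grushin space with exponents $(\alpha_2,\dots,\alpha_n)$, or $\R$ if $n=1$. Let $\Delta'$ be its sub-Laplacian and $N'\geq1$ its optimal exponent. Since $\R$ has exponent $1$, it suffices to prove that
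    \[
        N(\alpha)=1+\mu_aN'.
    \]

    We have $\G^{n+1}_\alpha=\R\times\G'$, with $\Delta=\partial_x^2+x^{2a}\Delta'$. Fix $q=(x_0,y_0)$, and let $r(y)$ be the distance from $y_0$ in $\G'$. Suppose that the first component $x(\cdot)$ of a curve is given. By the Cauchy--Schwarz inequality, the least energy needed to move from $y_0$ to $y\neq y_0$ is $r^2/(2\int_0^1x^{2a})$. It is attained by following a minimizer of $\G'$ with speed proportional to $x^{2a}$. Hence $f_q(x_1,y)=\Phi(x_1,r(y))$, where
    \begin{equation}\label{e.Phi}
        \Phi(x_1,r)=\frac12\min_{x(0)=x_0,\ x(1)=x_1}\left(\int_0^1\dot x^2\,dt+\frac{r^2}{\int_0^1x^{2a}\,dt}\right)
    \end{equation}
    is half the squared distance from $(x_0,0)$ in $\G^2_a$. Consider the points at which $x_1\neq0$, $y\in\Sigma_{y_0}\setminus\{y_0\}$, and $(x_1,r(y))$ is a smooth point of the plane. They form an open dense set. On it, \eqref{e.Phi} gives $\Phi_r=r/\int_0^1x^{2a}$, where $x(\cdot)$ is the optimal path. Therefore
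    \begin{equation}\label{e.warped}
        \Delta f_q=\bigl(\Phi_{xx}+x_1^{2a}\Phi_{rr}\bigr)+\frac{x_1^{2a}}{\int_0^1x^{2a}\,dt}\,\Bigl(\Delta'\bigl(\tfrac12r^2\bigr)-1\Bigr).
    \end{equation}

    The first bracket is at most $1+\mu_a$, by the planar result and Lemma~\ref{l.necessary}. The straight segment minimizes $\int\dot x^2$, so the optimal path in \eqref{e.Phi} has $\int x^{2a}$ at least as large as the segment does. By \eqref{e.segment}, the quotient in \eqref{e.warped} is at most $\mu_a$. Hence
    \[
        \Delta f_q\leq1+\mu_a+\mu_a(N'-1)=1+\mu_aN'.
    \]

    Conversely, choose $x_0$ and $x_1$ attaining the maximum in \eqref{e.segment}. In $\G_a^2$, the segment from $(x_0,0)$ to $(x_1,0)$ is the unique minimizer and ends at a Riemannian point. Along it, $J_\lambda(t)=t\int_0^tx^{2a}$. So $(x_1,0)$ is a smooth point. As $r\to0$, the first bracket in \eqref{e.warped} tends to $1+\mu_a$ by \eqref{e.jacobian}, and the quotient tends to $\mu_a$. Now choose $y_0$ and $y$ with $\Delta'(\frac12r^2)$ close to $N'$. The dilations of $\G'$, applied to both points, preserve this quantity and make $r$ arbitrarily small. Then \eqref{e.warped} shows that $N(\alpha)\geq1+\mu_aN'$.
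\end{proof}

For example, $\mu_1=4$, so the optimal exponent of $\G^{n+1}_{(1,\dots,1)}$ is $(4^{n+1}-1)/3$. In particular the constant $N(n,D)$ of Theorem~\ref{t.poly} must depend on both of its arguments.

\end{document}
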